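\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sbs}{\subseteq}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
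\DeclareMathOperator{\LF}{LF}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Property A and Expanders in Wasserstein Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a metric space $X$ of bounded geometry fails Property A if and only if the Wasserstein space $W_1(Y)$ weakly contains expanders for every $Y$ that coarsely contains $X$. In particular, $X$ has Property A as soon as one such $W_1(Y)$ embeds coarsely or uniformly into Hilbert space. This strengthens a theorem of Gartland, Vergara, and Zheng, which requires a biLipschitz embedding into $L_1$. In the opposite direction, we show that for every $X$ of bounded geometry there is a proper gauge $\omega$ such that the Lipschitz free space $\LF(X,\omega\circ d)$ has cotype 2 and satisfies Grothendieck's theorem. It follows that every countable group acts properly by affine isometries on a Banach space of cotype 2.
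\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A metric space $(X,d)$ has \emph{bounded geometry} if it is uniformly discrete and the growth function $V(R):=\sup_x|B_R(x)|$ of its closed balls is finite for every $R$. We always rescale so that distinct points are at distance at least $1$. Such a space has \emph{Property A} if, given $r,\eps>0$, one can find $S<\infty$ and probability measures $\Theta(x)$ on $B_S(x)$ with $\|\Theta(x)-\Theta(y)\|_1<\eps$ whenever $d(x,y)\le r$. Yu \cite{Yu} introduced this property as a criterion for coarse embeddability into Hilbert space, and the standard obstruction to such an embedding is the presence of expanders. Neither implication can be reversed. There are spaces and groups without Property A that coarsely embed into Hilbert space \cite{AGS,Osajda}, and there are nonembeddable spaces that contain no expanders, even weakly \cite{AT}.

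Gartland, Vergara, and Zheng \cite{GVZ} found that Property A becomes an embedding property once points are replaced by measures. Let $W_1$ and $\LF$ denote the Wasserstein-1 and Lipschitz free spaces, and call a concave homeomorphism of $[0,\infty)$ a \emph{proper gauge}. Their main theorem says that, for an infinite connected graph $X$ of bounded degree, Property A is equivalent to each of the following: $\LF(X,\omega\circ d)$ is isomorphic to $\ell_1$ for some proper gauge $\omega$; and $W_1(Y)$ embeds \emph{biLipschitzly into $L_1$} for some $Y$ coarsely containing $X$. Their obstruction to embeddability is linear. It reduces to linear maps into $\ell_1^m$ as in \cite{NS}, and then sums an inequality over the coordinates. This leaves open the question that corresponds to Yu's theorem.

\begin{question}\label{q:main}
Suppose that $Y$ coarsely contains $X$ and that $W_1(Y)$ coarsely embeds into Hilbert space. Must $X$ have Property A?
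\end{question}

We prove that it must, and that the obstruction is always an expander. Thus both implications above become equivalences at the level of Wasserstein spaces. Recall that a metric space \emph{weakly contains expanders} if it receives uniformly Lipschitz maps from a bounded degree expander sequence, under which balls of any fixed radius capture a vanishing proportion of the vertices (Definition~\ref{def:weak}).

\begin{maintheorem}[Expander Characterization of Property A]\label{thm:main}
For an infinite metric space $(X,d)$ of bounded geometry, the following are equivalent:
\begin{enumerate}
\item $X$ has Property A.
\item $\LF(X,\omega\circ d)$ is isomorphic to $\ell_1$ for some proper gauge $\omega$.
\item For some metric space $Y$ coarsely containing $X$, the space $W_1(Y)$ coarsely embeds into Hilbert space.
\item For some metric space $Y$ coarsely containing $X$, the space $W_1(Y)$ does not weakly contain expanders.
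\end{enumerate}
\end{maintheorem}

Since $L_1$ coarsely embeds into Hilbert space, Theorem~\ref{thm:main} contains the characterization from \cite{GVZ} quoted above. The new implication is $(4)\implies(1)$, and $(1)\implies(2)$ is a routine extension of their work. The expanders that we construct consist of measures on $X$ and do not depend on $Y$ (Theorem~\ref{thm:expanders}). For instance, the examples of \cite{AGS,Osajda} coarsely embed into Hilbert space, yet their Wasserstein spaces weakly contain expanders, however slowly the gauge applied to the metric grows. For the Hamming cubes, which do not have bounded geometry, highly connected graphs inside $W_1$ were found by Khot and Naor \cite{KN} using linear codes. No such algebraic structure is available here.

Theorem~\ref{thm:main} allows the target $L_1$ to be replaced by any Banach space that does not weakly contain expanders. Examples are Banach lattices of finite cotype \cite{OS,Chaatit,Ozawa} and uniformly curved spaces \cite{Pisier}. Our second theorem shows that some restriction of this kind is needed: two classical isomorphic properties of $L_1$ do not detect Property A at all. A Banach space \emph{satisfies Grothendieck's theorem} if every operator from it into $\ell_2$ is $1$-summing.

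\begin{maintheorem}[Cotype 2 Is Automatic]\label{thm:cotype}
For every metric space $(X,d)$ of bounded geometry there is a proper gauge $\omega$ such that $\LF(X,\omega\circ d)$ has cotype $2$ and satisfies Grothendieck's theorem. If $X$ is a connected graph of bounded degree, one can take $\omega(t)=\log(1+t)$.
\end{maintheorem}

The closest earlier result is due to Cheng and Liu \cite{CL}. They proved that $\LF(M,d^\alpha)$ has cotype $q$ for every metric space $M$, every $\alpha\in(0,1)$, and every $q>2/(1-\alpha)$. Theorem~\ref{thm:cotype} reaches the endpoint $q=2$ under bounded geometry. The proof can be found in \S\ref{sec:cotype}.

\begin{maincorollary}
Every countable group admits a proper affine isometric action on a Banach space of cotype $2$.
\end{maincorollary}

\begin{proof}
A proper left-invariant metric $d$ on the group $\Gamma$ has bounded geometry. Take $\omega$ from Theorem~\ref{thm:cotype}. The formula $\gamma\cdot\mu:=\gamma_\#\mu+\delta_\gamma-\delta_e$ defines an affine isometric action on $\LF(\Gamma,\omega\circ d)$, and $\|\gamma\cdot0\|=\omega(d(e,\gamma))$.
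\end{proof}

\subsection{Extended version of Theorem~\ref{thm:main}, proof structure, and outline}

The next statement adds uniform embeddings and general Banach targets. A \emph{uniform embedding} is a uniformly continuous injection with uniformly continuous inverse.

\begin{theorem}[Extended Characterization]\label{thm:extended}
For an infinite metric space $(X,d)$ of bounded geometry, the following are equivalent. Each of $(3)$--$(7)$ asserts the existence of a metric space $Y$ that coarsely contains $X$ and has the stated property.
\begin{enumerate}
\item $X$ has Property A.
\item $\LF(X,\omega\circ d)$ is isomorphic to $\ell_1$ for some proper gauge $\omega$.
\item The unit ball of $\LF(Y)$ uniformly embeds into Hilbert space.
\item $W_1(Y)$ coarsely embeds into Hilbert space.
\item $W_1(Y)$ uniformly embeds into Hilbert space.
\item $W_1(Y)$ embeds coarsely or uniformly into a Banach space that does not weakly contain expanders.
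\item $W_1(Y)$ does not weakly contain expanders.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:ell1} gives $(1)\implies(2)$.

Condition $(2)$ implies $(3)$, $(4)$, and $(5)$ with $Y=(X,\omega\circ d)$. Indeed, $W_1(Y)$ is isometric to a subset of $\LF(Y)$, and $(\ell_1,\|\cdot\|_1^{1/2})$ is isometric to a subset of Hilbert space.

Each of $(3)$, $(4)$, and $(5)$ implies $(6)$ by Lemma~\ref{lem:ball}, applied to $\LF(Y)$ or to Hilbert space.

Lemma~\ref{lem:transfer} gives $(6)\implies(7)$.

Theorem~\ref{thm:expanders} gives $(7)\implies(1)$.
\end{proof}

\begin{remark}
If $X$ fails Property A, then the space in Theorem~\ref{thm:cotype} has cotype $2$ and satisfies Grothendieck's theorem, but its unit ball does not uniformly embed into Hilbert space.
\end{remark}

\begin{remark}
We leave three natural strengthenings open. We do not know whether bounded geometry can be dropped from Theorem~\ref{thm:main}, or whether weak containment can be replaced by coarse containment. We also do not know whether every Banach space of nontrivial type may serve as the target in $(6)$. By Theorem~\ref{thm:extended}, a counterexample to the last statement would give an expander sequence that weakly embeds into a space of nontrivial type.
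\end{remark}

\subsubsection{Outline}
Background and the soft implications are collected in \S\ref{sec:prelims}.

In \S\ref{sec:spectrum}, we find in a space without Property A a sequence of finite graphs $H$ whose Laplacians have very little spectrum below a fixed threshold. This part builds on \cite{Elek} and \cite{GVZ}.

The core of the proof is \S\ref{sec:poisson}. Like \cite{GVZ}, we use sparse random configurations of points in $H$, because two independent ones are far apart in $W_1$. If all particles take one random step, the configuration moves a bounded distance. This Markov chain has no uniform spectral gap, since $H$ need not be an expander. We show that its slow functions are nearly determined by an observation that carries little information. A transport-entropy inequality then lets us erase that information by changing very few particles. The two moves together have a uniform gap.

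In \S\ref{sec:expanders}, we turn this chain into a bounded degree graph and complete the proof of Theorem~\ref{thm:extended}.

Theorem~\ref{thm:cotype} is proved in \S\ref{sec:cotype}, which is independent of \S\S\ref{sec:spectrum}--\ref{sec:expanders}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Lipschitz free and Wasserstein-1 spaces}
For a finitely supported signed measure $\mu$ of total mass zero on a metric space $Y$, let $\|\mu\|_{\LF}$ be the supremum of $\ip f\mu:=\int f\,d\mu$ over $1$-Lipschitz functions $f:Y\to\R$. The completion under this norm is $\LF(Y)$. By McShane's extension theorem, the norm of $\mu$ can be computed in any subset containing its support. We write $\Prob(Y)$ for the finitely supported probability measures, and $W_1(Y)$ for their completion under $W_1(\mu,\nu):=\|\mu-\nu\|_{\LF}$. Subtracting a Dirac mass identifies $W_1(Y)$ with a convex subset of $\LF(Y)$. See \cite{Weaver} for these facts.

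A map $f:X\to Y$ is a \emph{coarse embedding}, and $Y$ then \emph{coarsely contains} $X$, if
\[
\rho_1(d(x,x'))\le d_Y(f(x),f(x'))\le\rho_2(d(x,x'))
\]
for nondecreasing functions $\rho_1,\rho_2:[0,\infty)\to[0,\infty)$ with $\rho_1(t)\to\infty$.

\subsection{Expanders}
For a set $A$ of vertices in a finite graph $Z$, let $e(A)$ be the number of edges leaving $A$. The \emph{Cheeger constant} of $Z$ is the largest $h$ such that $e(A)\ge h\min\{|A|,|Z\setminus A|\}$ for all $A$. An \emph{expander sequence} $(Z_j)_j$ has $|Z_j|\to\infty$, uniformly bounded degrees, and Cheeger constants bounded away from zero. Such a sequence satisfies
\begin{equation}\label{eq:expPI}
\frac1{|Z_j|^2}\sum_{z,z'}\|F(z)-F(z')\|^2\le C\max_{z\sim z'}\|F(z)-F(z')\|^2
\end{equation}
for all maps $F$ from $Z_j$ into Hilbert space, with $C$ independent of $j$. We also use the existence of $D_0$ and $h_0>0$ such that, on every finite vertex set, there is a graph with degrees at most $D_0$ and Cheeger constant at least $h_0$. See \cite{HLW} for background.

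\begin{definition}[Weak Containment]\label{def:weak}
Let $(Z_j)_j$ be an expander sequence and $M$ a metric space. Maps $\phi_j:Z_j\to M$ form a \emph{weak embedding} if $\sup_j\max_{z\sim z'}d_M(\phi_j(z),\phi_j(z'))<\infty$ and, for every $R<\infty$,
\[
|Z_j|^{-2}\,\big|\{(z,z'):d_M(\phi_j(z),\phi_j(z'))\le R\}\big|\longrightarrow0.
\]
If such maps exist, $M$ \emph{weakly contains expanders}.
\end{definition}

The second condition is equivalent to the usual one, namely that $\sup_y|\phi_j^{-1}(B_R(y))|/|Z_j|\to0$ for every $R$. The following lemma is Ozawa's \cite[Theorem~A.1]{Ozawa}, adapted to weak embeddings.

\begin{lemma}\label{lem:ball}
If the unit ball of a Banach space $E$ uniformly embeds into Hilbert space, then $E$ does not weakly contain expanders.
\end{lemma}

\begin{proof}
Suppose that $\phi_j:Z_j\to E$ is a weak embedding, scaled to be $1$-Lipschitz. Let $\rho_j$ be the least radius of a closed ball that is centered at a point of the image and captures at least half of the vertices. Then $\rho_j\to\infty$. Translate so that this ball is centered at $0$. By expansion, a neighborhood of bounded radius of any half of $Z_j$ contains $\frac9{10}$ of $Z_j$. So for large $j$, at least $\frac9{10}$ of the vertices satisfy $\|\phi_j(z)\|\le2\rho_j$.

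Let $\psi_j$ be the radial retraction of $\phi_j/(2\rho_j)$ onto the unit ball. It is $\rho_j^{-1}$-Lipschitz. By minimality of $\rho_j$, for each $z$ fewer than half of the vertices $z'$ satisfy $\|\phi_j(z)-\phi_j(z')\|\le\rho_j/2$. Hence $\|\psi_j(z)-\psi_j(z')\|\ge\frac14$ for a proportion at least $\frac9{10}\cdot\frac4{10}$ of the pairs. Composing $\psi_j$ with the uniform embedding contradicts \eqref{eq:expPI}.
\end{proof}

\begin{lemma}\label{lem:transfer}
If $W_1(Y)$ weakly contains expanders and embeds coarsely or uniformly into a Banach space $E$, then $E$ weakly contains expanders.
\end{lemma}

\begin{proof}
Let $\phi_j:Z_j\to W_1(Y)$ be a weak embedding and let $F:W_1(Y)\to E$ be the given map. In the coarse case, $F\circ\phi_j$ is a weak embedding.

In the uniform case, choose $R_j\to\infty$ so slowly that the proportion of pairs mapped within distance $R_j$ of each other tends to zero. Fix $y_0\in Y$ and put $\psi_j:=(1-R_j^{-1})\delta_{y_0}+R_j^{-1}\phi_j$. This divides all distances by $R_j$. Therefore $F\circ\psi_j$ maps edges to pairs at distance at most $s_j$, for some $0<s_j\to0$, and maps all but a vanishing proportion of pairs to distance at least a fixed $c>0$. The maps $s_j^{-1}F\circ\psi_j$ form a weak embedding.
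\end{proof}

\subsection{Property A}
For a finite graph $H$, let $\cut_k(H)$ be the least number of edges whose deletion leaves components with at most $k$ vertices each. A bounded degree graph is \emph{locally hyperfinite} if for each $\eps>0$ there is $k$ such that $\cut_k(H)<\eps|H|$ for all its nonempty finite induced subgraphs $H$. As degrees are bounded, deleting vertices instead of edges gives the same notion.

\begin{theorem}[Elek \cite{Elek}]\label{thm:Elek}
A connected graph of bounded degree has Property A if and only if it is locally hyperfinite.
\end{theorem}

Let $X_r$ be the graph on $X$ that joins distinct points at distance at most $r$. Its degrees are at most $V(r)$.

\begin{lemma}\label{lem:rips}
If a space $X$ of bounded geometry fails Property A, then some $X_r$ is not locally hyperfinite.
\end{lemma}

\begin{proof}
Assume that every $X_r$ is locally hyperfinite, and fix $r$ and $\eps$. Pick a root in each component of $X_r$ and join the roots consecutively by new edges. The resulting connected graph $G$ has bounded degree. It is locally hyperfinite: in a finite induced subgraph $H$, deleting every $m$th edge along each path of new edges costs at most $|H|/m$ edges, and the remaining new edges merge at most $m$ old components at a time.

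By Theorem~\ref{thm:Elek}, $G$ has probability measures $\Theta(x)$ supported within $S$ steps of $x$, with $\|\Theta(x)-\Theta(y)\|_1<\eps$ on edges. Push $\Theta(x)$ forward by the retraction that fixes the $X_r$-component of $x$ and sends all other vertices to its root. The new measure is supported in $B_{rS}(x)$, and the estimate persists whenever $d(x,y)\le r$. So $X$ has Property A.
\end{proof}

A space has \emph{controlled separation} if for each $\eps>0$ it has a random partition, with a deterministic bound on the diameters of its parts, that separates any two points $x,y$ with probability at most $\eps d(x,y)$. Combining \cite[Proposition~3.3, Theorem~5.4, and Theorem~2.8]{GVZ} gives the following: \emph{if an infinite, uniformly discrete space with finite balls has controlled separation, then $\LF(X,\omega\circ d)$ is isomorphic to $\ell_1$ for some proper gauge $\omega$.}

\begin{proposition}\label{prop:ell1}
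If an infinite space $X$ of bounded geometry has Property A, then $\LF(X,\omega\circ d)$ is isomorphic to $\ell_1$ for some proper gauge $\omega$.
\end{proposition}

\begin{proof}
We verify controlled separation by correlated sampling, in the manner of \cite{KT}. Given $\eps$, take $\Theta$ and $S$ for the parameters $r=1/\eps$ and $\eps$. Let $(t_z)_{z\in X}$ be independent standard exponential variables, and let $c(x)$ be the point $z$ minimizing $t_z/\Theta(x)(z)$. The fibers of $c$ have diameter at most $2S$.

Write $a=\Theta(x)$ and $b=\Theta(y)$. If $a_z,b_z>0$, then $c(x)=c(y)=z$ with probability
\[
\Big(\sum_v\max\Big\{\frac{a_v}{a_z},\frac{b_v}{b_z}\Big\}\Big)^{-1}\ge\frac{\min\{a_z,b_z\}}{\sum_v\max\{a_v,b_v\}}.
\]
Summing over $z$ shows that $c(x)\ne c(y)$ with probability at most $\|a-b\|_1$. For $1\le d(x,y)\le1/\eps$ this is at most $\eps d(x,y)$. For larger distances there is nothing to prove.
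\end{proof}

\section{Non-Property A and the Bottom of the Spectrum}\label{sec:spectrum}

Let $H$ be a finite connected graph with $n$ vertices. Give $\R^H$ the standard inner product, and let $\cL$ be the Laplacian, so that $\ip f{\cL f}=\sum_{x\sim y}(f(x)-f(y))^2$, with each edge counted once. Let $(\varphi_i)_i$ be an orthonormal eigenbasis with eigenvalues $\lambda_i$. Given a threshold $\lambda>0$, let $U$ be the span of the $\varphi_i$ with $\lambda_i\le\lambda$, and let $\Pi$ be the orthogonal projection onto $U$.

\begin{definition}[Delocalized Low Spectrum]\label{def:deloc}
The graph $H$ is \emph{$(\lambda,\delta)$-delocalized} if it is connected and
\[
\max_{x\in H}\Pi(x,x)\le\delta,\qquad\sum_{0<\lambda_i\le\lambda}\frac1{\lambda_i}\le\frac{\delta n}\lambda.
\]
\end{definition}

Since $U$ contains the constants, the first condition forces $n\ge1/\delta$. It also gives
\begin{equation}\label{eq:deloc}
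\dim U=\tr\Pi\le\delta n,\qquad u(x)^2\le\delta\|u\|_2^2\quad(u\in U,\ x\in H).
\end{equation}

We start with an edge version of the F{\o}lner Set Removal Lemma \cite[Lemma~6.4]{GVZ}. The minimal counterexample argument is theirs.

\begin{lemma}\label{lem:iso}
Let $G$ be a bounded degree graph that is not locally hyperfinite. There is $b\in(0,1)$ such that, for every $k\in\N$, some finite induced subgraph $H$ with $|H|>k$ satisfies
\[
e(A)\ge b|A|\min\{1,(k/|A|)^{1/4}\}\qquad\text{for all }A\sbs H\text{ with }0<|A|\le|H|/2,
\]
where $e(A)$ is computed in $H$.
\end{lemma}

\begin{proof}
There is $\eps\in(0,1)$ such that, for every $k$, some nonempty finite induced subgraph $H_0$ has $\cut_k(H_0)\ge\eps|H_0|$. Fix $k$. The function
\[
\theta(v):=\eps\big(1-\tfrac12\min\{1,(k/v)^{1/4}\}\big)
\]
is nondecreasing with values in $[\eps/2,\eps]$. Let $H$ be a smallest nonempty induced subgraph with $\cut_k(H)\ge\theta(|H|)|H|$. Then $|H|>k$, because $\cut_k(H)>0$.

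Let $0<|A|\le|H|/2$. We have $\cut_k(H)\le\cut_k(A)+\cut_k(H\setminus A)+e(A)$. Minimality gives $\cut_k(H\setminus A)\le\theta(|H|)|H\setminus A|$, and so
\[
e(A)\ge\theta(|H|)|A|-\cut_k(A).
\]
If $|A|\le k$, the right side is at least $\eps|A|/2$. If $|A|>k$, minimality shows that it is at least
\[
(\theta(2|A|)-\theta(|A|))|A|=\tfrac\eps2(1-2^{-1/4})(k/|A|)^{1/4}|A|.
\]
Thus $b=\eps/13$ works.
\end{proof}

The passage from isoperimetry to spectrum is by Nash's method; compare \cite{GMT}.

\begin{proposition}\label{prop:spectrum}
Let $X$ have bounded geometry and fail Property A. There are $r$, $\Delta$, and $\lambda\in(0,\Delta]$ such that $X_r$ has degrees at most $\Delta$ and contains a finite $(\lambda,\delta)$-delocalized induced subgraph for every $\delta>0$.
\end{proposition}

\begin{proof}
Take $r$ from Lemma~\ref{lem:rips} and put $\Delta:=V(r)$. Take $b$ and $H$ from Lemma~\ref{lem:iso}, with $k$ to be chosen. The isoperimetric bound makes $H$ connected. Put $\gamma:=b^2/(4\Delta)$ and $\lambda:=\gamma/4$.

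Suppose that $g\ge0$ is supported on at most $\min\{v,n/2\}$ vertices. The coarea formula and Cauchy--Schwarz give
\[
b\min\{1,(k/v)^{1/4}\}\|g\|_2^2\le\sum_{x\sim y}|g(x)^2-g(y)^2|\le\ip g{\cL g}^{1/2}(2\Delta)^{1/2}\|g\|_2.
\]
Hence $\ip g{\cL g}\ge2\gamma\min\{1,(k/v)^{1/2}\}\|g\|_2^2$.

Now let $f$ have mean zero, $\|f\|_1\le2$, and $J:=\|f\|_2^2>0$. If $m$ is a median of $f$, then $\|f-m\|_1\le2$ and $\|f-m\|_2^2\ge J$. So one of the functions $h=(f-m)_\pm$ has $\|h\|_2^2\ge J/2$. The function $g:=(h-J/16)_+$ is supported on at most $\min\{32/J,n/2\}$ vertices, and $\|g\|_2^2\ge\|h\|_2^2-\frac J8\|h\|_1\ge J/4$. Therefore
\begin{equation}\label{eq:nash}
\ip f{\cL f}\ge\ip g{\cL g}\ge\tfrac\gamma2J\min\{1,(kJ/32)^{1/2}\}.
\end{equation}

Fix $x\in H$ and apply \eqref{eq:nash} to $f_t:=e^{-t\cL}\delta_x-\frac1n$. The function $y(t):=k\|f_t\|_2^2/32$ satisfies $y(0)\le k$ and $y'\le-\gamma y\min\{1,\sqrt y\}$. Thus $y(t_0)\le1$ at $t_0:=\gamma^{-1}\log k$, and $y(t_0+t)\le4/(\gamma t)^2$ for $t>0$. Since $\|f_t\|_2^2=\sum_{\lambda_i>0}e^{-2\lambda_it}\varphi_i(x)^2$, we get for $0<s\le\lambda$ that
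\[
\sum_{0<\lambda_i\le s}\varphi_i(x)^2\le e^{2st_0+2}\|f_{t_0+1/s}\|_2^2\le e^2\sqrt k\cdot\frac{128s^2}{\gamma^2k}\le\frac{60}{\sqrt k}\Big(\frac s\lambda\Big)^2.
\]
Taking $s=\lambda$ gives $\Pi(x,x)\le\frac1n+\frac{60}{\sqrt k}\le\frac{61}{\sqrt k}$. Summing over $x$ bounds the number of eigenvalues in $(0,2^{-j}\lambda]$ by $60n4^{-j}/\sqrt k$. Hence
\[
\sum_{0<\lambda_i\le\lambda}\frac1{\lambda_i}\le\sum_{j\ge0}\frac{2^{j+1}}\lambda\cdot\frac{60n4^{-j}}{\sqrt k}=\frac{240n}{\lambda\sqrt k}.
\]
It remains to take $k\ge(240/\delta)^2$.
\end{proof}

\section{A Spectral Gap for Sparse Poisson Configurations}\label{sec:poisson}

Throughout this section, $H$ is a $(\lambda,\delta)$-delocalized graph with $n$ vertices and degrees at most $\Delta$, where $\lambda\le\Delta$. Let $p\in(0,\frac12]$. Let $\Omega:=\{0,1,2,\dots\}^H$, and let $\pi$ be the law of a vector $\eta$ of independent Poisson variables of mean $p$. We think of $\eta$ as a configuration of $|\eta|:=\sum_x\eta_x$ particles. For $\zeta\in\R^H$, put
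\[
\|\zeta\|_*:=\sup\Big\{\ip f\zeta:f\text{ is $1$-Lipschitz on the graph }H,\ \sum_xf(x)=0\Big\}.
\]
This is the norm of $\zeta-(\sum_x\zeta_x)u_H$ in $\LF(H)$, where $u_H$ is the uniform probability measure.

\begin{theorem}[Spectral Gap at Bounded Cost]\label{thm:gap}
There is $C=C(\Delta,\lambda)\ge1$ with the following property. For every $p\in(0,\frac12]$, if $\delta$ is small enough in terms of $p$, then there is a symmetric probability measure $w$ on $\Omega\times\Omega$, with both marginals equal to $\pi$, such that
\begin{align}
\Var_\pi(F)&\le C\int|F(\eta)-F(\eta')|^2\,dw\qquad\text{for all }F\in L_2(\pi),\label{eq:gap}\\
\int\|\eta-\eta'\|_*\,dw&\le Cpn.\label{eq:cost}
\end{align}
\end{theorem}

The essential point is that $C$ does not depend on $p$. We assume from now on that $\delta\le p$. Norms of random variables are $L_2$ norms.

\subsection{Transportation cost}
Our first lemma says that changing few particles is cheap, provided that the law of the configuration is preserved.

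\begin{lemma}\label{lem:cost}
If $\eta$ and $\eta'$ both have law $\pi$ and $\E\|\eta-\eta'\|_2^2\le2p^2n$, then $\E\|\eta-\eta'\|_*\le4\sqrt{\Delta/\lambda}\,pn$.
\end{lemma}

\begin{proof}
A $1$-Lipschitz function $f$ has $\ip f{\cL f}\le\Delta n$. Cauchy--Schwarz in the eigenbasis therefore gives $\|\zeta\|_*^2\le\Delta n\sum_{\lambda_i>0}\lambda_i^{-1}\ip\zeta{\varphi_i}^2$. Splitting the sum at $\lambda$, we obtain
\[
\|\eta-\eta'\|_*\le\sqrt{\Delta n}\,\big(\lambda^{-1/2}\|\eta-\eta'\|_2+q(\eta)+q(\eta')\big),
\]
where $q(\eta)^2:=\sum_{0<\lambda_i\le\lambda}\lambda_i^{-1}\ip\eta{\varphi_i}^2$. For $\lambda_i>0$ we have $\E\ip\eta{\varphi_i}^2=p$. So $\E q(\eta)^2\le p\delta n/\lambda\le p^2n/\lambda$, and the lemma follows.
\end{proof}

\subsection{The random walk move}
We recall the chaos decomposition of $L_2(\pi)$; see \cite[Chapter~18]{LP}. Define the Charlier polynomials $c_l$ by $\sum_lc_l(s)t^l=(1+t)^se^{-pt}$, so that $c_0=1$ and $c_1(s)=s-p$. For a multi-index $\alpha\in\Omega$, put $C_\alpha:=\prod_xc_{\alpha_x}(\eta_x)$. For $u\in\R^H$, put
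\[
\mathbf e(u):=\prod_x(1+u_x)^{\eta_x}e^{-pu_x}=\sum_{j\ge0}\mathbf e_j(u),\qquad\mathbf e_j(u):=\sum_{|\alpha|=j}u^\alpha C_\alpha.
\]
We have $\E[\mathbf e(u)\mathbf e(v)]=e^{p\ip uv}$. The $C_\alpha$ form an orthogonal basis of $L_2(\pi)$, with $\|C_\alpha\|^2=p^{|\alpha|}/\alpha!$.

Let $\cH_j$ be the span of the $C_\alpha$ with $|\alpha|=j$. The map $\mathbf e_j(u)\mapsto(p^j/j!)^{1/2}u^{\otimes j}$ extends to an isometry from $\cH_j$ onto the symmetric tensors in $(\R^H)^{\otimes j}$. It sends $C_\alpha$ to a multiple of the indicator of those tuples $(x_1,\dots,x_j)$ in which each $x$ occurs $\alpha_x$ times. Let $\cV_j\sbs\cH_j$ be the span of $\{\mathbf e_j(u):u\in U\}$. It corresponds to the symmetric tensors in $U^{\otimes j}$. The space of \emph{slow functions} is
\[
\cV:=\cV_1\oplus\dots\oplus\cV_m,\qquad m:=\lceil1/p\rceil.
\]

\begin{lemma}\label{lem:walk}
Let $\kappa:=\lambda/(2\Delta)$. There is a coupling $(\eta,\eta')$ of $\pi$ with itself such that $\E\|\eta-\eta'\|_*\le5\sqrt{\Delta/\lambda}\,pn$ and
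\[
\E|F(\eta)-F(\eta')|^2\ge2\kappa\|F^\perp\|^2
\]
for every mean zero $F\in L_2(\pi)$, where $F^\perp$ is the component of $F$ orthogonal to $\cV$.
\end{lemma}

\begin{proof}
Let every particle of $\eta$ independently take one step of the lazy random walk $P:=I-\cL/(2\Delta)$, and call the result $\eta^\circ$. Then delete each particle independently with probability $p$, and add an independent Poisson number of particles, of mean $p^2$, at each vertex. Call the result $\eta'$. Both $\eta^\circ$ and $\eta'$ have law $\pi$.

We have $\|\eta-\eta^\circ\|_*\le|\eta|$, which has mean $pn$. Each $\eta^\circ_x-\eta'_x$ is a difference of independent Poisson variables of mean $p^2$, so Lemma~\ref{lem:cost} applies to $(\eta^\circ,\eta')$. This proves the cost bound.

Let $TF(\eta):=\E[F(\eta')\mid\eta]$ and $Q:=(1-p)P$. Then
\[
T\mathbf e(u)=\prod_x(1+(Qu)_x)^{\eta_x}\,e^{(p^2-p)u_x}=\mathbf e(Qu),
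\]
because $\sum_x(Qu)_x=(1-p)\sum_xu_x$. So $T$ acts on $\cH_j$ as $Q^{\otimes j}$. In particular, $T$ is a self-adjoint contraction that preserves $\cV$.

The eigenvalues of $Q$ lie in $[0,1-p]$, and those on $U^\perp$ are at most $1-\kappa$. Hence $T$ has norm at most $1-\kappa$ on $\cH_j\ominus\cV_j$. For $j>m$, its norm on all of $\cH_j$ is at most $(1-p)^m\le e^{-1}\le1-\kappa$. Therefore $\E|F(\eta)-F(\eta')|^2=2\ip F{(I-T)F}\ge2\kappa\|F^\perp\|^2$.
\end{proof}

\subsection{Observing the slow functions}
Let $(g_x)_{x\in H}$ be independent standard Gaussians, independent of $\eta$. For $\sigma\in(0,1]$, put
\[
\xi_x:=\eta_x-p+\sigma g_x,\qquad\Xi:=\Pi\xi.
\]
Thus $\Xi$ is a noisy observation of the low frequencies of $\eta$. Conditioning on such observations is familiar from the decomposition of measures into simpler ones; compare \cite{Eldan,EM}. We need to know that $\Xi$ nearly determines \emph{every} slow function.

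\begin{lemma}\label{lem:observe}
There is $\sigma\in(0,1]$, depending only on $p$, such that the following holds if $\delta$ is small enough in terms of $p$. Every $G\in\cV$ satisfies
\[
\|G-\E[G\mid\Xi]\|\le\tfrac18\|G\|.
\]
\end{lemma}

\begin{proof}
Define the Appell polynomials $a_l$ by $\sum_la_l(s)t^l=e^{ts}/\E e^{t\xi_x}$. Then $a_0=1$, $a_1(s)=s$, and $\E a_l(\xi_x)=0$ for $l\ge1$. Put $A_\alpha:=\prod_xa_{\alpha_x}(\xi_x)$, and let $\Psi$ be the linear map with $\Psi C_\alpha=A_\alpha$. By independence, $\Psi\mathbf e_j(u)$ is the coefficient of $t^j$ in
\[
e^{t\ip u\xi}/\E e^{t\ip u\xi}.
\]
For $u\in U$, this is a polynomial in $\ip u\xi=\ip u\Xi$. So $\Psi G$ is a function of $\Xi$ for every $G\in\cV$. It now suffices to prove that $\|G-\Psi G\|\le\|G\|/(8m)$ for $G\in\cV_j$ and $1\le j\le m$.

Write $G=G'+G''$, where $G'$ collects the terms $C_\alpha$ with $\alpha\in\{0,1\}^H$. For such $\alpha$, we have $C_\alpha=\prod_{x\in\supp\alpha}(\eta_x-p)$ and $A_\alpha=\prod_{x\in\supp\alpha}\xi_x$. The differences $A_\alpha-C_\alpha$ are pairwise orthogonal, with squared norm $(p+\sigma^2)^j-p^j$. Therefore
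\begin{equation}\label{eq:multilinear}
\|G'-\Psi G'\|^2\le\big((1+\sigma^2/p)^m-1\big)\|G\|^2.
\end{equation}

Let $\tau\in U^{\otimes j}$ be the tensor corresponding to $G$. Then $G''$ corresponds to the restriction of $\tau$ to tuples with a repeated entry; in particular, $G''=0$ if $j=1$. Each function $y\mapsto\tau(x,y,x_3,\dots,x_j)$ belongs to $U$, so \eqref{eq:deloc} gives
\[
\tau(x,x,x_3,\dots,x_j)^2\le\delta\sum_y\tau(x,y,x_3,\dots,x_j)^2.
\]
Summing over the remaining variables, and over the pairs of positions at which a repetition can occur, we get
\begin{equation}\label{eq:diagonal}
\|G''\|^2\le m^2\delta\|G\|^2.
\end{equation}

Finally, the norm of $\Psi$ on $\cH_j$ is at most a constant $K$ that depends only on $p$. Indeed, $A_\alpha$ and $A_\beta$ are orthogonal when $\supp\alpha\ne\supp\beta$, since one of them has a mean zero factor that is independent of all the other factors. At most $2^m$ multi-indices of degree $j$ share a given support. Moreover, $\|C_\alpha\|^2\ge p^m/m!$, while $\|A_\alpha\|$ is bounded in terms of $p$ and $m$, uniformly in $\sigma\le1$.

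Combining this with \eqref{eq:multilinear} and \eqref{eq:diagonal} yields
\[
\|G-\Psi G\|\le\Big(\big((1+\sigma^2/p)^m-1\big)^{1/2}+(K+1)m\sqrt\delta\Big)\|G\|.
\]
Choose $\sigma$ and $\delta$ so that each of the two terms is at most $1/(16m)$.
\end{proof}

\subsection{The erasing move}
We use Marton's transport-entropy inequality \cite{Marton}: \emph{if $\pi$ is a product probability measure on a product of $n$ countable sets and $\nu$ is any probability measure there, then $\nu$ and $\pi$ have a coupling under which the expected number of differing coordinates is at most $(n\KL(\nu\|\pi)/2)^{1/2}$.} Here $\KL$ denotes relative entropy, and $I(\cdot\,;\cdot)$ below denotes mutual information.

\begin{lemma}\label{lem:erase}
If $\delta$ is small enough in terms of $p$, there is a coupling $(\eta,\eta')$ of $\pi$ with itself such that $\E\|\eta-\eta'\|_*\le4\sqrt{\Delta/\lambda}\,pn$ and
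\[
\E|G(\eta)-G(\eta')|^2\ge\|G\|^2\qquad\text{for all }G\in\cV.
\]
\end{lemma}

\begin{proof}
Take $\sigma$ from Lemma~\ref{lem:observe}. Since $\cV$ is finite dimensional, martingale convergence provides a finite-valued function $\Xi'$ of $\Xi$ such that
\begin{equation}\label{eq:quantized}
\|G-\E[G\mid\Xi']\|\le\tfrac14\|G\|\qquad\text{for all }G\in\cV.
\end{equation}
Given $\eta$, the vector $\Xi$ is Gaussian on $U$ with mean $\Pi(\eta-p)$ and covariance $\sigma^2I$. Mutual information is at most the average relative entropy of the conditional laws with respect to any fixed measure. Using the centered Gaussian with the same covariance, and then \eqref{eq:deloc}, we find
\[
I(\eta;\Xi')\le I(\eta;\Xi)\le\frac{\E\|\Pi(\eta-p)\|_2^2}{2\sigma^2}=\frac{p\dim U}{2\sigma^2}\le\frac{\delta n}{\sigma^2}.
\]

For each value of $\Xi'$, couple the conditional law of $\eta$ with $\pi$ by Marton's inequality. This produces a triple $(\Xi',\eta,\eta')$ in which $\eta'$ has law $\pi$ and is \emph{independent of $\Xi'$}. By Jensen's inequality,
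\[
\E|\{x:\eta_x\ne\eta'_x\}|\le\big(nI(\eta;\Xi')/2\big)^{1/2}\le n\sqrt\delta/\sigma.
\]
Also $\E(\eta_x-\eta'_x)^4\le2\E\eta_x^4\le30$. Cauchy--Schwarz gives $\E\|\eta-\eta'\|_2^2\le n(30\sqrt\delta/\sigma)^{1/2}$. As $\sigma$ depends only on $p$, this is at most $2p^2n$ for small $\delta$. Lemma~\ref{lem:cost} then gives the cost bound.

Let $G\in\cV$. The variable $G(\eta')$ has mean zero and is independent of $\Xi'$. So \eqref{eq:quantized} gives
\[
\E[G(\eta)G(\eta')]=\E\big[(G(\eta)-\E[G(\eta)\mid\Xi'])\,G(\eta')\big]\le\tfrac14\|G\|^2.
\]
Hence $\E|G(\eta)-G(\eta')|^2\ge\frac32\|G\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $w$ be the symmetrization of the average of the couplings in Lemmas~\ref{lem:walk} and \ref{lem:erase}. Then \eqref{eq:cost} holds for any $C\ge5\sqrt{\Delta/\lambda}$.

Write $\cE_1(F)$ and $\cE_2(F)$ for $\E|F(\eta)-F(\eta')|^2$ under the two couplings. Let $F$ have mean zero, and decompose it as $F=G+F^\perp$ with $G\in\cV$. By Lemma~\ref{lem:erase} and the triangle inequality,
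\[
\|G\|\le\cE_2(G)^{1/2}\le\cE_2(F)^{1/2}+2\|F^\perp\|.
\]
Together with Lemma~\ref{lem:walk}, this gives
\[
\|F\|^2\le2\cE_2(F)+9\|F^\perp\|^2\le\frac9\kappa\cdot\frac{\cE_1(F)+\cE_2(F)}2.
\]
So $C=9/\kappa=18\Delta/\lambda$ works in both inequalities.
\end{proof}

\section{From Spectral Gaps to Expanders}\label{sec:expanders}

Theorem~\ref{thm:gap} controls the cost only on average, and its chain has unbounded degree. Two standard operations remove these defects. We first prune the chain, and then replace each state by a cloud of vertices, as in the degree reduction of \cite{Dinur}.

\begin{lemma}\label{lem:extract}
For each $h\in(0,1]$ there is $h'>0$ with the following property. Let $w$ be a symmetric probability measure on $\Omega\times\Omega$, where $\Omega$ is countable. Suppose that its marginal $\pi$ has full support and that
\[
w(A\times A^c)\ge h\min\{\pi(A),\pi(A^c)\}\qquad\text{for all }A\sbs\Omega.
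\]
Let $\Omega_0\sbs\Omega$ be finite, and let $\cG\sbs\Omega_0\times\Omega_0$ be symmetric with $w(\cG)\ge1-h/20$. Then there are a finite graph $Z$, with degrees at most $D_0+1$ and Cheeger constant at least $h'$, and a map $\iota:Z\to\Omega_0$ such that
\begin{itemize}
\item if $z\sim z'$, then $\iota(z)=\iota(z')$ or $(\iota(z),\iota(z'))\in\cG$, and
\item $|\iota^{-1}(a)|\le3\pi(a)|Z|$ for all $a\in\Omega_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w'$ be the restriction of $w$ to $\cG$. Consider the sets $B\supseteq\Omega\setminus\Omega_0$ with $\pi(B)\le\frac12$ and $w'(B\times B^c)\le\frac h2\pi(B)$. There are finitely many, and $\Omega\setminus\Omega_0$ is one of them. Let $B$ be a maximal one. Then $h\pi(B)\le\frac h2\pi(B)+\frac h{20}$, so $\pi(B)\le\frac1{10}$. Put $S:=B^c$. We claim that
\begin{equation}\label{eq:pruned}
w'(A\times(S\setminus A))\ge\tfrac h2\min\{\pi(A),\pi(S\setminus A)\}\qquad\text{for all }A\sbs S.
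\end{equation}
If $0<\pi(A)\le\frac25$, maximality gives $w'((A\cup B)\times(S\setminus A))>\frac h2(\pi(A)+\pi(B))$. Subtracting $w'(B\times(S\setminus A))\le\frac h2\pi(B)$ proves \eqref{eq:pruned}. The case $0<\pi(S\setminus A)\le\frac25$ is symmetric. If both sets have measure above $\frac25$, the left side of \eqref{eq:pruned} is at least
\[
w(A\times A^c)-\tfrac h{20}-w'(A\times B)\ge\tfrac{2h}5-\tfrac h{20}-\tfrac h{20}\ge\tfrac h4.
\]
This proves the claim.

Let $M$ be a large integer. For each $a\in S$, take a cloud of $\lceil M\pi(a)\rceil$ vertices, which $\iota$ maps to $a$. On each cloud, place a graph with degrees at most $D_0$ and Cheeger constant at least $h_0$. Join the clouds of distinct $a,b$ by $\lfloor Mw'(a,b)\rfloor$ edges. Since $\sum_bw'(a,b)\le\pi(a)$, these joining edges can be chosen to form a matching. Call the resulting graph $Z$. For large $M$, each cloud has at most $2M\pi(a)\le3\pi(a)|Z|$ vertices. Moreover, by \eqref{eq:pruned} and finiteness of $S$, every union $T'$ of clouds has $e(T')\ge\frac h4\min\{|T'|,|Z\setminus T'|\}$ once $M$ is large.

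Given $T\sbs Z$, let $T'$ be the union of the clouds in which $T$ has a majority, and let $s:=|T\triangle T'|$. At least $h_0s$ edges inside clouds leave $T$, so $e(T)\ge h_0s$. Counting joining edges instead gives
\[
e(T)\ge e(T')-s\ge\tfrac h4\min\{|T|,|Z\setminus T|\}-2s.
\]
Thus $h':=\frac h4(1+2/h_0)^{-1}$ works.
\end{proof}

We can now prove $(7)\implies(1)$ of Theorem~\ref{thm:extended}, in a form that is uniform in $Y$.

\begin{theorem}[Expanders of Measures]\label{thm:expanders}
Let $X$ have bounded geometry and fail Property A. There are an expander sequence $(Z_j)_j$ and maps $\mu_j:Z_j\to\Prob(X)$ such that, for every coarse embedding $f:X\to Y$, the maps $f_\#\circ\mu_j:Z_j\to W_1(Y)$ form a weak embedding.
\end{theorem}

\begin{proof}
Take $r,\Delta,\lambda$ from Proposition~\ref{prop:spectrum} and $C$ from Theorem~\ref{thm:gap}. Let $p=p_j\to0$; we suppress $j$ from the notation. Choose $\delta\le p^2$ small enough for Theorem~\ref{thm:gap}, and a $(\lambda,\delta)$-delocalized induced subgraph $H\sbs X_r$ with $n$ vertices. The mean number of particles $N:=pn\ge1/p$ tends to infinity.

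Let $w$ be given by Theorem~\ref{thm:gap}. Applying \eqref{eq:gap} to indicator functions verifies the hypothesis of Lemma~\ref{lem:extract} with $h:=1/(4C)$. Put $\Lambda:=40C/h$ and
\[
\Omega_0:=\{\eta:|\eta|\le2N\},\qquad\cG:=\{(\eta,\eta')\in\Omega_0\times\Omega_0:\|\eta-\eta'\|_*\le\Lambda N\}.
\]
By \eqref{eq:cost} and the inequalities of Markov and Chebyshev, $w(\cG^c)\le h/40+2/N\le h/20$ for large $j$. Lemma~\ref{lem:extract} provides $Z_j$ and $\iota:Z_j\to\Omega_0$, with bounds on the degrees and the Cheeger constant that do not depend on $j$. Define $\mu_j:=\mu\circ\iota$, where
\[
\mu(\eta):=\frac{\eta+(2N-|\eta|)u_H}{2N}\in\Prob(X)\qquad(\eta\in\Omega_0).
\]
Let $f:X\to Y$ be a coarse embedding with control functions $\rho_1,\rho_2$.

\emph{Adjacent vertices stay close.} The norm of $\mu(\eta)-\mu(\eta')$ in $\LF(H)$ is $\|\eta-\eta'\|_*/(2N)$, and $f$ is $\rho_2(r)$-Lipschitz for the graph metric of $H$. So $f_\#\circ\mu_j$ maps adjacent vertices to measures at distance at most $\rho_2(r)\Lambda/2$.

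\emph{Most pairs are far apart.} Fix $R$, and let $\eta,\eta'$ be independent with law $\pi$. The expected number of particles of $\eta$ within $d$-distance $R$ of $\supp\eta'$ is at most $p^2nV(R)=pV(R)N$. Outside an event of probability at most $4pV(R)+288/N$, this number is at most $N/4$, and both $|\eta|$ and $|\eta'|$ are within $N/12$ of $N$. In that case, the $1$-Lipschitz function
\[
\psi(y):=\min\{\rho_1(R),\dist(y,f(\supp\eta'))\}\qquad(y\in Y)
\]
satisfies
\begin{align*}
2N\ip{\psi\circ f}{\mu(\eta)-\mu(\eta')}&=\ip{\psi\circ f}\eta-(|\eta|-|\eta'|)\ip{\psi\circ f}{u_H}\\
&\ge\rho_1(R)\big(\tfrac{11}{12}-\tfrac14-\tfrac16\big)N=\tfrac12\rho_1(R)N.
\end{align*}
Hence $W_1(f_\#\mu(\eta),f_\#\mu(\eta'))\ge\rho_1(R)/4$.

The image under $\iota$ of the uniform measure on $Z_j$ is at most $3\pi$. So the proportion of pairs in $Z_j\times Z_j$ that are mapped to distance less than $\rho_1(R)/4$ is at most $9(4pV(R)+288/N)$. This tends to zero for each fixed $R$, and $\rho_1(R)\to\infty$ as $R\to\infty$. Taking $f$ to be the identity and counting diagonal pairs also shows that $|Z_j|\to\infty$.
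\end{proof}

\section{Cotype 2 and Grothendieck's Theorem}\label{sec:cotype}

Let $X$ have bounded geometry with growth function $V$, and let $X_0\sbs X$ be finite. In this section, $g$ is a standard Gaussian vector in $\ell_2^n$, and $\lesssim$ hides universal constants only. A \emph{lift} of $f:X_0\to\ell_2^n$ is a measurable function $F:\R^n\times X_0\to\R$, square integrable in $g$, such that
\[
\E[gF(g,x)]=f(x)\qquad\text{for all }x\in X_0.
\]
We will show that Lipschitz maps have lifts that are Lipschitz in $x$ for every $g$.

\subsection{Lifting at one scale}
For $\|v\|\le1$, put $S_v(g):=e^{\|v\|^2/2}\sin\ip gv$. Then
\begin{equation}\label{eq:sine}
\E[gS_v(g)]=v,\qquad|S_v|\le2,\qquad|S_v(g)-S_{v'}(g)|\le2|\ip g{v-v'}|+2\|v-v'\|.
\end{equation}
This is a Gaussian counterpart of the Riesz products in \cite[Lemma~2.3]{CL}. There the Lipschitz constant of the lift loses a factor $\sqrt n$. We use bounded geometry to replace it by a factor that does not depend on $n$, through a Gaussian maximal estimate as in the extension theorem of \cite{JL}.

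\begin{lemma}\label{lem:onescale}
Let $r\ge1$, and let $h:X_0\to\ell_2^n$ satisfy $\|h(x)\|\le1$ for all $x$ and
\[
\|h(x)-h(y)\|\le\frac2{r\sqrt{\log(2V(4r))}}\qquad\text{whenever }d(x,y)\le4r.
\]
Then $h$ has a lift $F$ with $|F(g,x)-F(g,y)|\lesssim\min\{1,d(x,y)/r\}$ for all $g,x,y$.
\end{lemma}

\begin{proof}
Start with the lift $F_0(g,x):=S_{h(x)}(g)$, and put
\[
F_1(g,x):=\min_{y\in X_0}\big(F_0(g,y)+d(x,y)/r\big).
\]
This function is bounded by $2$ and is $r^{-1}$-Lipschitz in $x$. The minimum is attained in $B_{4r}(x)$, so \eqref{eq:sine} gives
\[
0\le F_0(g,x)-F_1(g,x)\le2\max_{y\in X_0\cap B_{4r}(x)}\big(|\ip g{h(x)-h(y)}|+\|h(x)-h(y)\|\big).
\]
The maximum of the absolute values of $M$ centered Gaussians of variance at most $s^2$ has $L_2$ norm $\lesssim s\sqrt{\log(2M)}$. Hence the right side has $L_2$ norm at most $K/r$ for a universal $K$. By Bessel's inequality, the error $v(x):=h(x)-\E[gF_1(g,x)]$ has norm at most $K/r$.

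Now $F_2(g,x):=\frac KrS_{rv(x)/K}(g)$ is a lift of $v$ bounded by $2K/r$. Since $r\ge1$ and distinct points are at distance at least $1$, its increments are at most $4K\min\{1,d(x,y)/r\}$. Take $F:=F_1+F_2$.
\end{proof}

\subsection{Lifting at all scales}
Let $r_0:=1$, and choose a sequence with
\begin{equation}\label{eq:scales}
r_{k+1}\ge\max\{25r_k,\ r_k^3\log(2V(4r_k))\}.
\end{equation}
Define the proper gauge
\[
\omega(t):=\sum_{k\ge0}5^k\min\{1,t/r_k\}.
\]
Summing geometric series gives $5^k\le\omega(r_k)\le\frac325^k$. If $r_j\le t<r_{j+1}$ with $j\ge k$, then $\omega(t)\le\frac325^{j+1}$ and $5^{j-k}\le\sqrt{t/r_k}$. Hence
\begin{equation}\label{eq:holder}
\omega(t)\le8\cdot5^k\sqrt{t/r_k}\qquad\text{for all }t\ge r_k.
\end{equation}

We use Minty's theorem \cite{Minty}: \emph{a $\frac12$-H\"older map from a subset of any metric space into a Hilbert space extends to the whole space with the same H\"older constant.}

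\begin{proposition}\label{prop:lift}
If $f:(X_0,\omega\circ d)\to\ell_2^n$ is $1$-Lipschitz, then $f$ has a lift $F$ with $|F(g,x)-F(g,y)|\lesssim\omega(d(x,y))$ for all $g,x,y$.
\end{proposition}

\begin{proof}
Let $N_k$ be a maximal subset of $X_0$ whose points are at mutual distance at least $r_k$. By \eqref{eq:holder} and Minty's theorem, $f|_{N_k}$ extends to $f_k:X_0\to\ell_2^n$ with
\[
\|f_k(x)-f_k(y)\|\le8\cdot5^k\sqrt{d(x,y)/r_k}.
\]
We have $f_0=f$. For large $k$, the set $N_k$ is a single point, and we take $f_k$ to be constant. Comparing with a nearest point of $N_k$ gives $\|f_k(x)-f(x)\|\le10\cdot5^k$. Therefore $h_k:=(f_k-f_{k+1})/(60\cdot5^k)$ satisfies
\[
\|h_k(x)\|\le1,\qquad\|h_k(x)-h_k(y)\|\le\sqrt{d(x,y)/r_k}.
\]

For $k\ge1$, condition \eqref{eq:scales} shows that Lemma~\ref{lem:onescale} applies to $h_k$ with $r=r_{k-1}$. Let $F_k$ be the resulting lift. For $k=0$, use the bounded lift $F_0(g,x):=S_{h_0(x)}(g)$. The map $f$ is a finite sum $\sum_k60\cdot5^kh_k$ plus a constant vector $v$. So $F:=\sum_k60\cdot5^kF_k+\ip gv$ is a lift of $f$. For $x\ne y$,
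\[
|F(g,x)-F(g,y)|\lesssim1+\sum_{k\ge1}5^k\min\{1,d(x,y)/r_{k-1}\}\lesssim\omega(d(x,y)).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cotype}}
We use two classical facts. The Gaussian and Rademacher definitions of cotype $2$ are equivalent \cite[Chapter~12]{DJT}. Every $2$-summing operator defined on a space of cotype $2$ is $1$-summing, by a theorem of Maurey \cite[Corollary~11.16]{DJT}.

\begin{proof}[Proof of Theorem~\ref{thm:cotype}]
Let $E:=\LF(X,\omega\circ d)$. By density, it suffices to test the relevant inequalities on $\mu_1,\dots,\mu_n\in E$ supported in a finite set $X_0$.

Choose $1$-Lipschitz functions $f_i$ with $\ip{f_i}{\mu_i}=\|\mu_i\|$, and a unit vector $(t_i)_i\in\ell_2^n$ with $\sum_it_i\|\mu_i\|=(\sum_i\|\mu_i\|^2)^{1/2}$. The map $f:=(t_if_i)_i$ is $1$-Lipschitz into $\ell_2^n$. If $F$ is its lift from Proposition~\ref{prop:lift}, then
\[
\Big(\sum_i\|\mu_i\|^2\Big)^{1/2}=\sum_i\ip{t_if_i}{\mu_i}=\E\Big\langle F(g,\cdot),\sum_ig_i\mu_i\Big\rangle\lesssim\E\Big\|\sum_ig_i\mu_i\Big\|.
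\]
So $E$ has cotype $2$.

Next, let $T:E\to\ell_2$ have norm at most $1$, and fix $x_0\in X_0$. The map $x\mapsto T(\delta_x-\delta_{x_0})$ is $1$-Lipschitz on $X_0$ and takes values in a finite dimensional Hilbert space. Its lift $F$ satisfies $T\mu_i=\E[g\ip{F(g,\cdot)}{\mu_i}]$. Bessel's inequality gives
\[
\sum_i\|T\mu_i\|^2\le\E\sum_i\ip{F(g,\cdot)}{\mu_i}^2\lesssim\sup_{\|\phi\|_{E^*}\le1}\sum_i\ip\phi{\mu_i}^2.
\]
Thus $T$ is $2$-summing, and hence $1$-summing.

Finally, suppose that $X$ is a connected graph of bounded degree. Then $\log V(R)$ grows at most linearly, so \eqref{eq:scales} holds with $r_k:=a^{5^k}$ for $k\ge1$ and $a$ large. For this choice, $\omega(t)$ is comparable to $\log(1+t)$ on $[1,\infty)$. The two gauges therefore give isomorphic free spaces.
\end{proof}

\end{document}
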